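# Inflation with many non-minimally coupled fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known closed-form δN results for non-minimally coupled inflation assume that the coupling depends on one field, that field space has a continuous symmetry, or that the induced kinetic mixing can be left out. We remove these assumptions for the quadratic coupling $K=\sum_i(\alpha_i\phi_i+\xi_i\phi_i^2)$, in both metric and Palatini gravity. We construct coordinates that make the Einstein-frame kinetic term diagonal and the slow-roll equations separable. The construction covers every such coupling for two fields and generic couplings for any number of fields, with no expansion in their size. For potentials that are product-separable in these coordinates, the power spectrum, spectral index, tensor-to-scalar ratio, $f_{\rm NL}$ and $\tau_{\rm NL}$ are algebraic in data at the two ends of the trajectory. Sum-separable potentials require only explicit background integrals. As an example we solve $V=\lambda\phi^4/4$ with $K=\xi_1\phi^2+\xi_2\chi^2$. A small negative $\xi_2$ raises the spectral index above the Higgs-inflation value, while a small positive $\xi_2$ lowers it and can give $|f_{\rm NL}|>1$.

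## I. Introduction

Models of inflation are tested mainly through the spectral index $n_\zeta$, the tensor-to-scalar ratio $r$ and the local non-Gaussianity. Planck and BICEP/Keck give [1, 2]

$$
n_\zeta=0.9649\pm0.0042,\qquad r<0.036\ \ (95\%\ {\rm C.L.}),\qquad f_{\rm NL}^{\rm local}=-0.9\pm5.1 . \tag{1}
$$

Including ACT and baryon acoustic oscillation data moves the index to $0.974\pm0.003$ [3].

A non-minimal (NM) coupling $K(\phi)R$ can flatten the potential and suppress $r$ [4]. Kim, Kim and Park [5] studied this mechanism with two fields. Building on Refs. [6–8], they obtained δN formulas for product- and sum-separable potentials when $K$ depends on one field only, and they left the general coupling open. The difficulty is that a coupling to several fields generates kinetic mixing, which in general cannot be transformed to canonical form [9].

Other analytic treatments avoid this mixing in different ways. Wang [10] enlarged the set of solvable potentials, and Hyun et al. [11] included Palatini gravity, both for the kinetic term used in Ref. [5]. The models of Refs. [12, 13] reduce to that kinetic term through a rotation or scale symmetry. White, Minamitsuji and Sasaki [14] allowed a product-separable coupling to several fields, but the Jordan-frame slow-roll equations they solve do not contain the mixing term, which is large at strong coupling. General solvability conditions appear in Refs. [15, 16], assuming that suitable coordinates are already known. Models with several unequal couplings have otherwise been studied numerically or near single-field attractors [17, 18].

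In this paper we let all fields couple non-minimally and keep the mixing exactly. We show that the eigenvalues of a simple matrix built from $K$ are separating coordinates. We then integrate the slow-roll equations for a class of potentials with one free function per field and derive the observables in closed form. The coordinates are a version of Jacobi's elliptic coordinates, which are classical in mechanics [19, 20]. To our knowledge, their role in non-minimal inflation and the resulting δN formulas are new.

Section II constructs the coordinates and states the general results. Section III applies them to Higgs inflation with a second non-minimally coupled field, and Section IV concludes. The δN derivatives are derived in the Appendix.

## II. General analysis of inflation with many fields and non-minimal couplings

In units $M_{\rm P}=1$, the Jordan-frame Lagrangian for $n$ real fields is

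$$
\frac{\mathcal L_{\rm J}}{\sqrt{-g_{\rm J}}}=\frac{\Omega^2}{2}R-\frac12\sum_i(\partial\phi_i)^2-V,\qquad \Omega^2=1+K>0 . \tag{2}
$$

We keep all NM couplings of dimension up to four. After a rotation of the fields,

$$
K=\sum_{i=1}^n\left(\alpha_i\phi_i+\xi_i\phi_i^2\right). \tag{3}
$$

In the Einstein frame the field-space metric and the potential are

$$
G_{ij}=\frac{\delta_{ij}+6\kappa\,p_ip_j}{\Omega^2},\qquad U=\frac{V}{\Omega^4},\qquad p_i\equiv\Omega_{,i}=\frac{K_{,i}}{2\Omega}, \tag{4}
$$

where $\kappa=1$ in metric gravity and $\kappa=0$ in Palatini gravity [11, 21]. All sums will be written explicitly.

Define

$$
S_{ij}=\Omega\,\Omega_{,ij}=\xi_i\delta_{ij}-p_ip_j,\qquad B_i=1+6\kappa\xi_i,\qquad \nu_i=\frac{\xi_i}{B_i},\qquad P(z)=\prod_i(\nu_i-z), \tag{5}
$$

and let $B={\rm diag}(B_i)$. We call the coupling *generic* if

$$
\xi_i\neq\xi_j\ \ (i\ne j),\qquad B_i\neq0,\qquad \Delta\equiv\prod_i\xi_i-\frac14\sum_i\alpha_i^2\prod_{j\neq i}\xi_j\neq0 . \tag{6}
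$$

Our first result is the following. For a generic coupling, and in any connected region where all $p_i\neq0$, the roots $\mu_1,\dots,\mu_n$ of

$$
\det(S-\mu B)=0 \tag{7}
$$

are real, distinct and nonzero. They form a coordinate system, in which

$$
\boxed{\,ds^2=\sum_a\frac{(1-6\kappa\mu_a)\,\Pi_a}{4\mu_a^2\,P(\mu_a)}\,d\mu_a^2,\qquad \Pi_a\equiv\prod_{b\neq a}(\mu_b-\mu_a).\,} \tag{8}
$$

To prove this, first apply the identity $\det(M\pm pp^T)=(1\pm p^TM^{-1}p)\det M$ to the diagonal matrix $M=\xi-zB$. Using $\Omega^2p_i^2=\alpha_i^2/4+\xi_i(\alpha_i\phi_i+\xi_i\phi_i^2)$ for the determinant at $z=0$, we find

$$
Q_z\equiv\Omega^2-\frac14\sum_i\frac{K_{,i}^2}{B_i(\nu_i-z)}=\Omega^2\,\frac{\prod_a(\mu_a-z)}{P(z)},\qquad \Omega^2\prod_a\mu_a=\frac{\Delta}{\prod_iB_i}. \tag{9}
$$

In particular, no root vanishes.

The matrix $\Omega^2G=B-6\kappa S$ is positive definite. There is therefore a real basis $v_a$, orthonormal with respect to it, in which $S$ is diagonal. In this basis $B$ is also diagonal, and it is invertible. Hence

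$$
Sv_a=\mu_aBv_a,\qquad v_a^TBv_b=\frac{\delta_{ab}}{1-6\kappa\mu_a}, \tag{10}
$$

with real $\mu_a$.

In components the eigenvalue equation is $B_i(\nu_i-\mu)v_i=p_i\,(p\cdot v)$. If $p\cdot v=0$, then $v$ lies along a coordinate axis because the $\nu_i$ are distinct, and this contradicts $p_i\ne0$. So $p\cdot v\neq0$, which forces $\mu\ne\nu_i$ and fixes $v$ up to scale. The roots are thus distinct.

Now write $d\phi=\Omega\sum_a\omega^av_a$, so that $ds^2=\sum_a(\omega^a)^2$. Differentiating Eq. (10) gives

$$
(v_a^TBv_a)\,d\mu_a=v_a^T\,dS\,v_a=-2(p\cdot v_a)(v_a\cdot dp).
$$

Since $dp=S\,d\phi/\Omega$, this becomes

$$
d\mu_a=-2\mu_a\,(p\cdot v_a)\,\omega^a . \tag{11}
$$

The $\mu_a$ are therefore orthogonal coordinates. Finally, the determinant identity with $M=S-zB$ gives

$$
\frac{P(z)}{\prod_a(\mu_a-z)}=1+\sum_a\frac{(1-6\kappa\mu_a)(p\cdot v_a)^2}{\mu_a-z}. \tag{12}
$$

The residues yield $(p\cdot v_a)^2=P(\mu_a)/[(1-6\kappa\mu_a)\Pi_a]$. Substitution in Eq. (11) proves Eq. (8).

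What follows uses only the structure

$$
ds^2=\sum_a\frac{\Pi_a}{g_a(\sigma_a)}\,d\sigma_a^2,\qquad \mu_a=\mu_a(\sigma_a), \tag{13}
$$

with pairwise distinct $\mu_a$, some of which may be constant. Metrics of this type go back to Stäckel and Levi-Civita [22]. Equation (8) has $\sigma_a=\mu_a$ and $g_a=4\mu_a^2P(\mu_a)/(1-6\kappa\mu_a)$. We consider the potentials

$$
\text{(i)}\quad U=\prod_aU_a(\sigma_a),\qquad\qquad \text{(ii)}\quad U=W(s),\quad s=\sum_as_a(\sigma_a), \tag{14}
$$

where the functions are arbitrary and smooth, with $U>0$ and $W'>0$. The choice $W(s)=s$ is the sum-separable case.

The following remarks explain the scope of this class.

- **One coupled field.** For any function $K(\phi)$, the kinetic term of Ref. [5] is
$$
ds^2=d\sigma_1^2+e^{2b(\sigma_1)}d\sigma_2^2 . \tag{15}
$$
This is Eq. (13) with $\mu_1=-g_1=e^{2b}$, $\mu_2=0$ and $g_2=1$.

- **Two fields.** Here every coupling (3) is covered. If $\xi_1=\xi_2\neq0$, the metric has a rotation symmetry. If $\Delta=0$, it has a translation symmetry when $\xi_1\xi_2=0$ and a dilatation symmetry otherwise. A two-dimensional metric with a Killing vector takes the form (15) locally, away from the zeros of that vector. The remaining case is $B_1=0$, up to relabelling. Shift $\phi_1$ to remove $\alpha_1$ and set $(\phi_1,\sqrt6\,\Omega)=\rho(\cos\vartheta,\sin\vartheta)$. Then $\rho$ depends only on $\phi_2$, and $ds^2=6[d\vartheta^2+(1+\rho'^2)d\phi_2^2/\rho^2]/\sin^2\vartheta$ is again of the form (15).

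- **Potentials in the original fields.** By Eq. (9) and its residues, $\Omega^2$, each $K_{,i}^2$ and each $Q_z$ are products of functions of single $\mu_a$. Any product of their powers is therefore of type (i). For $\alpha_i=0$ this includes every monomial $V=\lambda\prod_i\phi_i^{m_i}$, with no relation between the $m_i$ and the $\xi_i$. It also includes the symmetry-breaking quartics $V\propto Q_z^2$, where
$$
Q_z=1-z\sum_i\frac{\xi_i\phi_i^2}{\nu_i-z}. \tag{16}
$$
The quartic $V\propto(\sum_iK_{,i}^2/B_i)^2$ is of type (ii), because $\sum_ip_i^2/B_i=\sum_i\nu_i-\sum_a\mu_a$.

- **Plateaus.** Take two fields with $\alpha_i=0$ and $\xi_i>0$. At large field values one root of Eq. (16) tends to zero. The other tends to $(\nu_2\xi_1\phi_1^2+\nu_1\xi_2\phi_2^2)/K$, which is monotonic in the polar angle within a quadrant. Type (i) thus realizes any angular profile of the plateau height $V/K^2$ in that quadrant.

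- **Geometric origin.** For $\kappa=1$ the metric is $6(\sum_i d\phi_i^2+d\psi^2)/\psi^2$, restricted to the quadric $\psi^2=6(1+K)$. This is the Maupertuis metric of a particle on a quadric in an inverse-square potential. On an ellipsoid that is the integrable Jacobi–Rosochatius problem [20].

We now turn to the dynamics. Let $N$ count the Einstein-frame e-folds remaining until a final uniform-density surface $U=U_{\rm e}$. The labels $*$ and ${\rm e}$ refer to horizon exit and to that surface. The slow-roll equations are

$$
\frac{d\sigma_a}{dN}=\frac{g_a}{\Pi_a}\,\frac{\partial\ln U}{\partial\sigma_a},\qquad H^2=\frac U3 . \tag{17}
$$

With the unit derivatives $D_a=\sqrt{g_a/\Pi_a}\;\partial/\partial\sigma_a$, we define

$$
\ell_a=D_a\ln U,\quad \epsilon^a=\frac{\ell_a^2}{2},\quad \epsilon=\sum_a\epsilon^a,\quad \eta^a=\frac{D_aD_aU}{U},\quad \beta_{ab}=\frac12D_a\ln|\mu_a-\mu_b|\ \ (a\neq b). \tag{18}
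$$

We assume that the trajectory stays in the coordinate region and that every $\ell_a^*\neq0$. The $\ell_a$ then remain nonzero, since a value of $\sigma_a$ at which $\ell_a$ vanishes is left fixed by Eq. (17).

For type (i), Eq. (17) can be integrated completely. Given a polynomial $q(z)$ of degree at most $n-1$, let $[q]$ be its coefficient of $(-z)^{n-1}$, and define

$$
h_q=\sum_a\int^{\sigma_a}\frac{q(\mu_a)}{g_a}\,\frac{U_a}{U_a'}\,d\sigma_a . \tag{19}
$$

Lagrange interpolation, $q(z)=\sum_aq(\mu_a)\Pi_a^{-1}\prod_{b\neq a}(\mu_b-z)$, shows that $\sum_aq(\mu_a)/\Pi_a=[q]$. By Eq. (17) this sum is $dh_q/dN$. Therefore

$$
\boxed{\,h_q(\sigma_*)-h_q(\sigma_{\rm e})=[q]\,N .\,} \tag{20}
$$

The choices $q=1,z,\dots,z^{n-2}$ give $n-1$ constants of motion, and $q=(-z)^{n-1}$ gives $N$. Together with $U(\sigma_{\rm e})=U_{\rm e}$, they determine $\zeta=\delta N$ to all orders in the initial field perturbations.

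Let $N_a$ and $N_{ab}$ be the first and second covariant derivatives of $N(\sigma_*)$ in the frame $D_a$, and let $\Sigma=\sum_aN_a^2$. The δN formalism [23–25] gives

$$
\begin{gathered}
\mathcal P_\zeta=\Big(\frac{H_*}{2\pi}\Big)^2\Sigma,\qquad r=\frac8\Sigma,\qquad n_\zeta-1=-\frac{d\ln\mathcal P_\zeta}{dN}=-2\epsilon_*-\frac2\Sigma\sum_{a,b}\ell_a^*N_{ab}N_b,\\
\frac65f_{\rm NL}^{(4)}=\frac1{\Sigma^2}\sum_{a,b}N_aN_{ab}N_b,\qquad \tau_{\rm NL}=\frac1{\Sigma^3}\sum_a\Big(\sum_bN_{ab}N_b\Big)^2 .
\end{gathered}\tag{21}
$$

As in Ref. [5], $f_{\rm NL}^{(4)}$ is the momentum-independent part generated outside the horizon. The Sasaki–Stewart expression for $n_\zeta$ [23] has the further term $\frac{2}{3\Sigma}\sum R_{acbd}N_aN_b\ell_c\ell_d$, where $R_{acbd}$ is the field-space curvature at horizon exit. This term does not arise from the first-order equations (17). It involves only $N_a$ and local quantities, so it can be added directly.

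To state the result for type (i), define

$$
\begin{gathered}
w_b=\frac{\epsilon^b_{\rm e}}{\epsilon_{\rm e}},\qquad T_{ab}=\frac{\prod_{c\neq b}(\mu_c^{\rm e}-\mu_a^*)}{\prod_{c\neq a}(\mu_c^*-\mu_a^*)},\qquad u_a=\sum_bT_{ab}w_b,\qquad t_a=\frac{u_a}{2\epsilon_*^a},\\
\mathcal C_c=2\Big[(\eta^c-2\epsilon^c)\,w_c-\ell_c\sum_{d\neq c}\beta_{cd}\,w_d\Big]_{\rm e},
\end{gathered}\tag{22}
$$

and

$$
Y_a=-(\eta_*^a-2\epsilon_*^a)\,u_at_a+\ell_a^*\sum_{b\neq a}\beta^*_{ab}\,u_b\,(2t_a-t_b)+\sum_{b,c}(T_{ac}-u_a)\,\mathcal C_c\,(T_{bc}-u_b)\,t_b . \tag{23}
$$

We show in the Appendix that $N_a=u_a/\ell_a^*$ and $\ell_a^*\sum_bN_{ab}N_b=Y_a$. The observables are then

$$
\boxed{\begin{gathered}
\Sigma=\sum_a\frac{u_a^2}{2\epsilon_*^a},\qquad n_\zeta-1=-2\epsilon_*-\frac2\Sigma\sum_aY_a,\\
\frac65f_{\rm NL}^{(4)}=\frac1{\Sigma^2}\sum_at_aY_a,\qquad \tau_{\rm NL}=\frac1{\Sigma^3}\sum_a\frac{Y_a^2}{2\epsilon_*^a}.
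\end{gathered}} \tag{24}
$$

No integral along the trajectory remains, and no adiabatic limit has been assumed. For type (ii), the derivatives needed in Eq. (21) are given in Eq. (A9).

For two fields, put $e^X=(\mu_2^{\rm e}-\mu_1^{\rm e})/(\mu_2^*-\mu_1^*)$. Then

$$
u_1=1-u_2=\frac{w_1\mu_2^{\rm e}+w_2\mu_1^{\rm e}-\mu_1^*}{\mu_2^*-\mu_1^*}, \tag{25}
$$

and the last term of Eq. (23) contributes $e^{2X}(t_1-t_2)^2(w_2^2\mathcal C_1+w_1^2\mathcal C_2)$ to $\sum_at_aY_a$.

The metric (15) provides a check. It has $X=2b_{\rm e}-2b_*$, $u_2=w_2e^X$, $\beta_{12}=b'$ and $\beta_{21}=0$. The combination $w_2^2\mathcal C_1+w_1^2\mathcal C_2$ becomes twice the quantity $\mathcal C$ of Ref. [5]. We recover the product-separable $\mathcal P_\zeta$ and $r$ of that paper, and also its $n_\zeta$ once the curvature term is added. Its $f_{\rm NL}^{(4)}$ uses ordinary second derivatives, and differs from ours only by the connection term $-\ell_1^*b'_*u_2t_1t_2$ in $\sum_at_aY_a$.

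## III. An explicit example: $V=\lambda\phi^4/4$ with $K=\xi_1\phi^2+\xi_2\chi^2$

Consider Higgs inflation, with $\xi_1>0$, together with a field $\chi$ that has no Jordan-frame potential. Such an assistant field was studied in Ref. [11] for a minimally coupled inflaton. Here both fields are coupled. With $x=\xi_1\phi^2$ and $y=\xi_2\chi^2$,

$$
U=\frac{\lambda}{4\xi_1^2}\left(\frac{x}{1+x+y}\right)^2 . \tag{26}
$$

We work at $y>-1$. The final surface is then $x=x_0(1+y)$, with a constant $x_0>0$.

### A. Minimally coupled second field: $\xi_2=0$

In this case $\chi$ does not move and $N$ depends only on $\phi$:

$$
N=\frac{x_*-x_0}{8\nu_1}-\frac{3\kappa}4\ln\frac{1+x_*}{1+x_0}.
$$

At large $N$ we have $\Sigma\simeq4\nu_1N^2$, which gives the familiar predictions [4, 21]

$$
n_\zeta\simeq1-\frac2N,\qquad r\simeq\frac{2}{\nu_1N^2},\qquad f_{\rm NL}^{(4)}\simeq\frac5{6N}. \tag{27}
$$

Here $\nu_1\to1/6$ at strong coupling in metric gravity, while $\nu_1=\xi_1$ in Palatini gravity.

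### B. Non-minimally coupled second field: $\xi_2\neq0$

Let $\xi_2\ne\xi_1$ and $B_2>0$. The residues of Eq. (9) give $x/\Omega^2\propto\prod_a(\mu_a-\nu_1)$ and $y/\Omega^2\propto\prod_a(\mu_a-\nu_2)$. Thus $U$ is of type (i), with $U_a\propto(\mu_a-\nu_1)^2$.

For $q=\nu_2-z$ and $q=-z$, the integrands in Eq. (19) are respectively

$$
-\frac{1-6\kappa\mu}{8\mu^2},\qquad\qquad \frac1{8\nu_2\mu}-\frac1{8\xi_2(\mu-\nu_2)} .
$$

The logarithmic derivative of $Q_z$ at $z=0$ gives $\sum_a\mu_a^{-1}=(1+x)/\nu_1+(1+y)/\nu_2$. Up to constants, the two functions $h_q$ are therefore

$$
h_1=\frac{x}{8\nu_1}+\frac{y}{8\nu_2}-\frac{3\kappa}4\ln\Omega^2,\qquad h_0=-\frac{\ln|y|}{8\xi_2}-\frac{3\kappa}4\ln\Omega^2 . \tag{28}
$$

Both have $[q]=1$. Writing $\theta=\ln(y_{\rm e}/y_*)$, Eq. (20) gives the complete slow-roll solution:

$$
N=\frac{\theta}{8\xi_2}-\frac{3\kappa}4\ln\frac{\Omega_*^2}{\Omega_{\rm e}^2},\qquad \frac{x_*-x_0(1+y_{\rm e})}{\nu_1}=\frac\theta{\xi_2}+\frac{y_{\rm e}-y_*}{\nu_2}. \tag{29}
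$$

Any combination $\gamma h_1+(1-\gamma)h_0$ also counts e-folds. If $\gamma$ makes it stationary along the final surface, the variation of the end point drops out of $dN$. This condition gives

$$
\gamma=\frac{1+B_2y_{\rm e}}{(1+y_{\rm e})\left[1+(B_2+\xi_2x_0/\nu_1)\,y_{\rm e}\right]} . \tag{30}
$$

The gradients in the metric (4) are $\nabla h_1=\frac12\Omega^2(x\partial_x+y\partial_y)$ and $\nabla h_0=-\frac12\Omega^2\partial_y$, as one checks by lowering the index. With $\tilde\gamma=\gamma(1+y_*)-1$, it follows that

$$
\nabla N=\frac{\Omega_*^2}{2}\left(\gamma x_*\partial_x+\tilde\gamma\,\partial_y\right),\qquad
\Sigma=\frac{\Omega_*^2}{16}\left(\frac{\gamma^2x_*}{\xi_1}+\frac{\tilde\gamma^2}{\xi_2y_*}\right)+\frac{3\kappa}8\left(\gamma x_*+\tilde\gamma\right)^2 . \tag{31}
$$

Equations (29)–(31) involve no approximation beyond slow roll.

They simplify when $\chi$ evolves over the whole of inflation. Take $\xi_2\to0$ at fixed $\xi_1$, $x_0$, $\theta$ and $y_{\rm e}$, so that $N$ is large and $\theta\simeq8\xi_2N$. Define

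$$
A_\pm=1+y_{\rm e}\,\frac{e^{\pm\theta}-1}{\pm\theta}. \tag{32}
$$

Both are positive for $y_*>-1$. Up to relative corrections of order $\ln N/N$,

$$
x_*=8\nu_1NA_-,\qquad \gamma=\frac1{1+y_{\rm e}},\qquad \tilde\gamma=\frac{y_*-y_{\rm e}}{1+y_{\rm e}},\qquad \Sigma=\frac{4\nu_1N^2A_+A_-}{(1+y_{\rm e})^2}. \tag{33}
$$

These expansions can be differentiated. Indeed, $\xi_2x_*$ and $\xi_2^2\Sigma$ are analytic in $(\xi_2,\theta,y_{\rm e})$, and so is $\xi_2N$ apart from a field-independent term proportional to $\xi_2\ln|\xi_2|$.

Along a trajectory $y_{\rm e}$ is fixed, $d(NA_\pm)/dN=1+y_{\rm e}e^{\pm\theta}$ and $\epsilon_*=O(N^{-2})$. This determines $n_\zeta$. The curvature term is also $O(N^{-2})$, because the field-space curvature tends to the constant $-\nu_1$.

For the bispectrum we use $\frac{12}5f_{\rm NL}^{(4)}=\nabla N\cdot\nabla\ln\Sigma/\Sigma$, regarding $\Sigma$ as a function of $N$ and $y_{\rm e}$. From $\ln|y_{\rm e}|=\ln|y_*|+\theta$ and Eq. (31),

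$$
\frac{\nabla N\cdot\nabla\ln|y_{\rm e}|}{\Sigma}\simeq\frac{(1-e^\theta)(1+y_{\rm e})}{NA_+}+\frac\theta N=-\frac{e^\theta-1-\theta}{NA_+}.
$$

At leading order we obtain

$$
\begin{aligned}
r&=\frac{2(1+y_{\rm e})^2}{\nu_1N^2A_+A_-},\\
1-n_\zeta&=\frac1N\left(\frac{1+y_{\rm e}e^{\theta}}{A_+}+\frac{1+y_{\rm e}e^{-\theta}}{A_-}\right),\\
\frac{12}5f_{\rm NL}^{(4)}&=1-n_\zeta-\frac{e^\theta-1-\theta}{NA_+}\left(\frac2{1+y_{\rm e}}-\frac1{A_+}-\frac1{A_-}\right).
\end{aligned}\tag{34}
$$

Two limits check these formulas. For $y_{\rm e}\to0$ they reduce to Eq. (27). For $y_{\rm e}\to\infty$ the constant in $\Omega^2$ is negligible, and

$$
n_\zeta=1-8\xi_2\coth(4\xi_2N),\qquad r=\frac{32\xi_2^2}{\nu_1\sinh^2(4\xi_2N)} .
$$

At $\nu_1=1/6$ these are the Higgs-dilaton predictions [13].

The direction in which the tilt moves follows from

$$
N(1-n_\zeta)-2=\theta\,\partial_\theta\ln(A_+A_-),\qquad A_+A_-=1+\sum_{k\geq0}\frac{\theta^{2k}}{(2k+1)!}\left(2y_{\rm e}+\frac{y_{\rm e}^2}{k+1}\right). \tag{35}
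$$

Since $y_{\rm e}>-1$, every term in the sum has the sign of $y_{\rm e}$, which is the sign of $\xi_2$. At this order, therefore, $n_\zeta>1-2/N$ for $\xi_2<0$ and $n_\zeta<1-2/N$ for $\xi_2>0$, for every allowed $\chi_*\neq0$. Table I illustrates both cases.

| $\xi_2$ | $\theta$ | $y_{\rm e}$ | $n_\zeta$ | $r$ | $f_{\rm NL}^{(4)}$ |
|---|---|---|---|---|---|
| $0$ | – | $0$ | 0.967 | 0.0033 | 0.014 |
| $\simeq-0.01$ | $-5$ | $-e^{-5}/2$ | 0.974 | 0.0037 | 0.014 |
| $\simeq0.02$ | $10$ | $10^{-5}$ | 0.963 | 0.0033 | $-3.2$ |

*Table I. Direct substitutions in the leading-order formulas (34), with $N=60$ and $\nu_1=1/6$.*

The second row reaches the spectral index reported in Ref. [3]. The third has sizable non-Gaussianity, which requires a small initial $\chi$. Equation (34) does not depend on $x_0$, so this value persists as the final surface is moved through the last few e-folds of slow roll. In the example of Ref. [5], by contrast, large non-Gaussianity required inflation to stop before $\epsilon=1$.

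## IV. Conclusion

We have shown that a quadratic NM coupling to several fields gives a separable Einstein-frame kinetic term, Eq. (8). For the potentials (14), this yields the full slow-roll solution and explicit δN observables with the kinetic mixing retained. The analysis of Ref. [5] is the two-field case in which one of the $\mu_a$ is constant. In the example, a single set of formulas connects Higgs and Higgs-dilaton inflation, and the sign of the second coupling decides the direction in which the spectral index moves.

The potential must be separable in the new coordinates, so a general quartic potential is not covered. For three or more fields we have treated only couplings that satisfy Eq. (6). Our formulas give $\zeta$ on a uniform-density surface during slow roll. If isocurvature perturbations survive, as they do for $\xi_2>0$ in the example, their later effect depends on reheating.

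## Appendix: Derivatives of the number of e-folds

### Product-separable potential

Fix a reference trajectory. Since $\epsilon_{\rm e}>0$, it crosses the final surface transversally, so $\sigma_{\rm e}$ and $N$ depend smoothly on $\sigma_*$. Equation (19) gives

$$
\ell_aD_ah_q=\frac{q(\mu_a)}{\Pi_a}. \tag{A1}
$$

Introduce the polynomials $L_b(z)=\prod_{c\neq b}(\mu_c^{\rm e}-z)$, with coefficients held at their reference values. They satisfy

$$
[L_b]=1,\qquad L_b(\mu_a^{\rm e})=\delta_{ab}\Pi_a^{\rm e},\qquad L_b(\mu_a^*)=T_{ab}\Pi_a^* .
$$

Let $\delta_a^*$ and $\delta_a^{\rm e}$ be the orthonormal components of small displacements of the two end points. Varying Eq. (20) with $q=L_b$, and varying the condition $U=U_{\rm e}$, gives

$$
\sum_aT_{ab}\frac{\delta_a^*}{\ell_a^*}-\frac{\delta_b^{\rm e}}{\ell_b^{\rm e}}=\delta N,\qquad \sum_b\ell_b^{\rm e}\delta_b^{\rm e}=0 . \tag{A2}
$$

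Multiply the first equation by $w_b=(\ell_b^{\rm e})^2/2\epsilon_{\rm e}$ and sum over $b$. The end-point term vanishes by the second equation, so

$$
N_a=\frac{u_a}{\ell_a^*},\qquad \frac{\delta_b^{\rm e}}{\ell_b^{\rm e}}=\sum_a(T_{ab}-u_a)\frac{\delta_a^*}{\ell_a^*}. \tag{A3}
$$

For the second derivatives, let $h=h_q$ with $q=\sum_bw_bL_b$, and let $F=h-(\ln U)/2\epsilon_{\rm e}$. The numbers $w_b$ and $\epsilon_{\rm e}$ are again held at their reference values. Since $U$ is constant on the final surface, Eq. (20) reads

$$
N(\sigma_*)=h(\sigma_*)-F\big(\sigma_{\rm e}(\sigma_*)\big)+{\rm const}. \tag{A4}
$$

At the reference end point, $D_cF=w_c/\ell_c-\ell_c/2\epsilon_{\rm e}=0$. Also, $F$ is a sum of functions of single coordinates, so its Hessian there is diagonal. To second order its variation is therefore $\frac12\sum_c(D_cD_cF)_{\rm e}(\delta_c^{\rm e})^2$, for which the linear response (A3) is sufficient.

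For $a\neq b$, Eq. (13) gives $\beta_{ab}=D_a\ln\sqrt{G_{bb}}$. Because $h$ and $\ln U$ are sums of functions of single coordinates, $D_aD_bh=-\beta_{ab}D_bh$ and $D_a\ell_b=-\beta_{ab}\ell_b$. We also have $D_a\ell_a=\eta^a-2\epsilon^a$. Applying $D_a$ to the identity $\sum_b\ell_bD_bh=1$ then gives

$$
\ell_aD_aD_ah=-(\eta^a-2\epsilon^a)D_ah+2\sum_{b\neq a}\beta_{ab}\,\ell_bD_bh . \tag{A5}
$$

At the end point $\ell_bD_bh=w_b$. Equation (A5) therefore yields $-(\ell_c^2D_cD_cF)_{\rm e}=\mathcal C_c$, with $\mathcal C_c$ as in Eq. (22).

The connection of the orthonormal frame is $\nabla_{D_a}D_b=\beta_{ba}D_a$ for $a\neq b$, and $\nabla_{D_a}D_a=-\sum_{b\neq a}\beta_{ba}D_b$. At horizon exit $D_ah=N_a$, so the covariant Hessian of $h$ there is

$$
\begin{aligned}
h_{;ab}&=-\beta_{ab}N_b-\beta_{ba}N_a\qquad(a\neq b),\\
h_{;aa}&=-\frac{\eta^a-2\epsilon^a}{\ell_a}\,N_a+\sum_{b\neq a}\left(\frac{2\beta_{ab}\ell_b}{\ell_a}+\beta_{ba}\right)N_b .
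\end{aligned}\tag{A6}
$$

Combining Eqs. (A3), (A4) and (A6),

$$
N_{ab}=h_{;ab}+\frac1{\ell_a^*\ell_b^*}\sum_c(T_{ac}-u_a)(T_{bc}-u_b)\,\mathcal C_c . \tag{A7}
$$

Multiply by $\ell_a^*N_b$, use $N_b=\ell_b^*t_b$, and sum over $b$. The terms containing $\beta_{ba}$ cancel, and the result is $Y_a$ of Eq. (23). Substitution in Eq. (21) proves Eq. (24).

The Hamilton–Jacobi method, used for δN in Refs. [16, 26], extends these derivatives beyond slow roll. If $U=3H^2-2|\nabla H|^2$, then $d\sigma/dN=\nabla\ln H^2$ solves the full background equations. For $H=\prod_aH_a(\sigma_a)$, Eqs. (20), (A3) and (A7) are exact on this family of solutions, with $H^2$ replacing $U$ in all definitions.

### Sum-separable potential and functions of it

Let $U=W(s)$ and $Z=W/W'$. By Eq. (17), the trajectories are those of the product-separable potential $\tilde U=e^s$, and the e-folds are related by $dN=Z\,d\tilde N$.

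Write $\tilde N(\sigma_*;s)$ for the number of e-folds from $\sigma_*$ to the level $s$ in the auxiliary model. Its derivatives $\tilde N_a(s)$ and $\tilde N_{ab}(s)$ are given by Eqs. (A3) and (A7). Integration by parts gives

$$
N=Z(s_{\rm e})\,\tilde N(\sigma_*;s_{\rm e})+\int_{s_{\rm e}}^{s_*}Z'(s)\,\tilde N(\sigma_*;s)\,ds . \tag{A8}
$$

At the upper limit $\tilde N=0$ and $\tilde N_a=D_as/|\nabla s|^2$. Differentiating twice, we find

$$
\begin{aligned}
N_a&=Z(s_{\rm e})\,\tilde N_a(s_{\rm e})+\int_{s_{\rm e}}^{s_*}Z'\,\tilde N_a\,ds,\\
N_{ab}&=Z(s_{\rm e})\,\tilde N_{ab}(s_{\rm e})+\int_{s_{\rm e}}^{s_*}Z'\,\tilde N_{ab}\,ds+\left[Z'\,\frac{D_as\,D_bs}{|\nabla s|^2}\right]_* .
\end{aligned}\tag{A9}
$$

The integrands are explicit functions on the background trajectory, which is itself fixed by Eq. (20). The corresponding integrals $\mathcal I$ and $\mathcal J$ of Ref. [5] still contain derivatives of the trajectory with respect to its initial data.

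As a check, take canonical fields, for which the $\mu_a$ are constant and $T_{ab}=\delta_{ab}$, and let $W=Z=s$. The weights at level $s$ obey $w_a\,ds=ds_a$ along the trajectory. Equation (A9) then gives

$$
N_a=\frac{s_a^*-s_a^{\rm e}+U_{\rm e}\,\epsilon^a_{\rm e}/\epsilon_{\rm e}}{s_a'(\sigma_a^*)},
$$

which is the result of Vernizzi and Wands [7].
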